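\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\begin{document}

\title{Neural networks and logical reasoning systems. A complete translation table and the price of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The translation of logic programs into a gradient dynamics of synapses is studied with the cost of inference taken into account. The potential of Martins and Vilela Mendes is shown to need exponential time on a two-rule Horn program. It is replaced by a potential on the same synapses which has a single critical point and is relaxed in polynomial time from any state, even under small noise. That point encodes the least model of a Horn program and the well-founded model of a program with negation.

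The queries answered by noise-tolerant, polynomial-time synaptic dynamics of bounded order are found to be exactly those of fixed-point logic with counting. Non-convexity is necessary for this. Every network of bounded order that is built from convex terms, whatever its hidden synapses, needs resources $\exp\Omega(\sqrt{N/\log N})$ to run the two-rule program on $N$ constants.
\end{abstract}

\section{Introduction}

Logic programs and neural networks can simulate one another if time and precision are free. What distinguishes one translation from another is its cost, and whether inference is carried by an operation native to networks, such as the relaxation of a potential. Martins and Vilela Mendes \cite{MVM} proposed a dictionary in which ground atoms are higher-order synapses, Horn rules are penalties, and forward chaining is gradient descent. They illustrated the dynamics on examples, without a convergence proof or a time bound. Negation and case analysis were left open.

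Recurrent networks that iterate the consequence operator of a program are well known \cite{HK,GZ}. They do not relax a potential, and with recursive rules their limit depends on the initial state. Symmetric continuous-time networks can simulate discrete ones from a prescribed initial state \cite{SO}. Other authors make the models of a formula or program the global minima of an energy \cite{Pinkas,TI,STI}, with no guarantee that descent finds them. A recent compiler makes the least model of a Datalog program the ground state of an Ising system, but self-supporting sets of atoms survive as local minima \cite{Lima}. For gradient descent on clause penalties, convergence has been certified for particular basins and families of formulas \cite{Karalias}.

A different remedy is to build the potential from convex terms, as in hinge-loss Markov fields \cite{Bach}, energy graph networks \cite{Solodova} and convex compositional reasoning \cite{CCEM}. This removes false minima, but it is not evident how much reasoning power remains.

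Three results are proved here. Theorem 1 gives, for every program with negation, a potential without false critical points whose dynamics finds the well-founded model in polynomial time. Theorem 2 determines exactly what efficient synaptic dynamics can infer. Theorem 3 shows that convex terms cannot even perform Horn inference efficiently. To our knowledge all three are new.

Several ingredients are borrowed. That diagonal dominance or contraction makes a squared residual easy to minimize is known \cite{Varah,Gonzalez,LeeYang}, and Lemma 1 is a variant of this. Degrees of truth that record the depth of a derivation recall the semantics of Rondogiannis and Wadge \cite{RW}. Theorem 2 has analogues for symmetric circuits and linear programs \cite{AD,ADO} and for discrete-time graph networks \cite{Grohe,Ahvonen}.

The closest precedents of Theorem 3 are the integrality gaps for Horn satisfiability \cite{GuZh} and the exponential coefficients that Sherali--Adams proofs need to simulate resolution \cite{Goos}. These concern specific relaxations, whereas Theorem 3 allows arbitrary convex terms, arbitrary dependence on local facts, and hidden synapses. Its proof uses the doubling construction of \cite{CFI,ABD} and an approximate form of fractional isomorphism \cite{AM,GO}.

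\section{The network translation of a logic system and its cost}

Programs are finite and have no function symbols. A \emph{database} $D$ consists of $N$ constants and a set of ground facts. As in \cite{MVM}, the facts are frozen synapses of strength $0$ or $1$, and every ground atom $h$ of a defined functor has a free synapse $W_h$.

The difficulty is already visible in the program
\begin{equation}\label{path}
P(X)\Leftarrow S(X).\qquad P(Z)\Leftarrow G(X,Y,Z)\wedge P(X)\wedge P(Y).
\end{equation}
With $\chi(x)=\max(x,0)^2$, the prescription of \cite{MVM} is $\dot W=-\nabla V_1$, where
\[
V_1=\tfrac12\sum_X\chi(W_{SX}-W_{PX})+\tfrac12\sum_{XYZ}\chi(W_{GXYZ}W_{PX}W_{PY}-W_{PZ}).
\]

\begin{proposition}
For every even $N$ there is a database with a derivable atom $h$ such that, starting from $W=0$, this dynamics has $W_h(T)^2\le 2^{-N/2}\,T$ for all $T$.
\end{proposition}

\begin{proof}
Take constants $a_i,b_i$ for $0\le i\le H=N/2-1$. The facts are $S(a_0)$, $S(b_0)$, $G(a_i,b_i,a_{i+1})$ and $G(a_i,b_i,b_{i+1})$. The flow preserves the unit cube, so terms with a false fact vanish. By symmetry $W_{Pa_i}=W_{Pb_i}=w_i$, and
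\[
\dot w_i=\rho_i-2w_i\rho_{i+1},\qquad \rho_i=\max(w_{i-1}^2-w_i,0),
\]
with $w_{-1}=1$ and $\rho_{H+1}=0$. Put $J_i=\int_0^Tw_i\rho_i\,dt$. Since $w_i^2>w_{i+1}$ whenever $\rho_{i+1}>0$, integration of $w_i\dot w_i$ gives $w_i(T)^2/2\le J_i-2J_{i+1}$. Hence $2^{H-1}w_H(T)^2\le J_0\le T/4$.
\end{proof}

In $V_1$ the error of a conclusion may be the sum of the errors of its premises, so it can double at each step. To avoid this, each premise will be compared with the conclusion separately.

Let there be $n$ free synapses. A \emph{literal} has the value $W_g$, $1-W_g$, or a frozen value $0$ or $1$. Let $\sigma(u)=3u^2-2u^3$ on $[0,1]$, extended by $0$ on the left and by $1$ on the right. On $[0,1]$ one has $u^2\le\sigma(u)\le2u$.

Give each $h$ a finite list of literals $\ell_{h1},\ell_{h2},\dots$ and a function $F_h$ on the corresponding unit cube. Assume that $F_h$ is nondecreasing in each argument, has a Lipschitz gradient, and vanishes at $0$. For $\eta>0$ define
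\begin{equation}\label{V}
R_h=W_h-F_h\Big(\sigma\big(\tfrac{\ell_{h1}-W_h}{\eta}\big),\sigma\big(\tfrac{\ell_{h2}-W_h}{\eta}\big),\dots\Big),\qquad V=\tfrac12\sum_hR_h^2 .
\end{equation}

\begin{lemma}
$V$ has exactly one critical point $W^*$ in $\mathbb R^n$. It lies in $[0,1]^n$ and satisfies $R(W^*)=0$. If $\dot W=-\nabla V+\xi(t)$ with $\|\xi(t)\|_2\le\varepsilon$, then from any initial state
\begin{equation}\label{rate}
\|W(t)-W^*\|_\infty\le e^{-t/2n}\|R(W(0))\|_2+\sqrt n\,\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Given $W$ and $W'$, choose $h$ maximizing $|W_h-W'_h|$, and say $W_h\ge W'_h$. Every literal satisfies $\ell-W_h\le\ell'-W'_h$. By monotonicity $R_h(W)-R_h(W')\ge W_h-W'_h$, so
\begin{equation}\label{exp}
\|R(W)-R(W')\|_\infty\ge\|W-W'\|_\infty .
\end{equation}
Thus the Jacobian $J$ of $R$ is invertible, and $J^{-1}$ has norm at most $1$ on $\ell_\infty$. By transposition,
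\[
\|R\|_2\le\|R\|_1\le\|J^{T}R\|_1=\|\nabla V\|_1\le\sqrt n\,\|\nabla V\|_2 .
\]
Every critical point is therefore a zero of $R$. By (\ref{exp}), $V$ is coercive and $R$ has at most one zero, so $W^*$ exists and is unique.

Since $F_h\ge0$, we have $W^*\ge0$. If the largest coordinate $W^*_h$ exceeded $1$, all arguments of $F_h$ would vanish, forcing $W_h^*=0$. So $W^*\in[0,1]^n$.

Finally, $\dot V\le-\frac12\|\nabla V\|_2^2+\frac12\varepsilon^2\le-V/n+\frac12\varepsilon^2$. Integrating and using (\ref{exp}) gives (\ref{rate}).
\end{proof}

Consider now a ground program whose rule bodies may contain negation. Suppose that each head has at most $m\ge1$ rules and each body at most $\lambda\ge1$ literals. An empty body is written as the literal $1$. The program is translated by the instance of (\ref{V}) with
\begin{equation}\label{rule}
R_h=W_h-\sum_{\text{rules }r\text{ with head }h}\ \prod_{\ell\in\text{body}(r)}\sigma\Big(\frac{\ell-W_h}{\eta}\Big).
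\end{equation}

The intended meaning of the program is its \emph{well-founded model} \cite{VRS}. A set $Y$ of atoms is \emph{unfounded} for a partial interpretation $I$ if every rule with head in $Y$ has a body literal false in $I$ or a positive body literal in $Y$. Let $I_0$ fix only the frozen literals. Then $I_{j+1}$ makes true the heads of rules whose bodies are true in $I_j$, and makes false the members of sets unfounded for $I_j$. The sequence increases and reaches the well-founded model in at most $n$ steps. Atoms left without a value are \emph{undefined}. For a Horn program this is the least model.

\begin{theorem}
Let $\eta=(5nm)^{-2\lambda}/(4n)$ in (\ref{rule}). At the unique critical point,
\[
\begin{array}{ll}
W^*_h\ge1-n\eta&\text{if $h$ is true in the well-founded model},\\
W^*_h\le n\eta&\text{if $h$ is false},\\
2n\eta<W^*_h<1-2n\eta&\text{if $h$ is undefined}.
\end{array}
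\]
From any state in $[0,1]^n$, with noise $\|\xi\|_2\le\eta/4$, the thresholds $\frac32n\eta$ and $1-\frac32n\eta$ give the well-founded model at all times $t\ge2n\ln(4m/\eta)$.

For a Horn program any $\eta>0$ gives $W^*_h\ge1-n\eta$ on derivable atoms and $W^*_h=0$ on all others.
\end{theorem}

For a fixed program with variables, $\lambda$ is constant and $n$, $m$, $1/\eta$ are polynomial in $N$. The relaxation time is $O(n\log N)$.

\begin{proof}
All values are taken at $W^*$. Let $v(r)$ be the smallest value of a body literal of the rule $r$. Two estimates hold for every $\eta$.

(i) \emph{Every rule $r$ for $h$ has $v(r)\le W_h+\eta W_h^{1/(2\lambda)}$.} Put $u=(v(r)-W_h)/\eta$. If $u\ge1$, then (\ref{rule}) gives $W_h\ge1$ and hence $v(r)>1$, which is impossible. If $0<u<1$, then $W_h\ge\sigma(u)^\lambda\ge u^{2\lambda}$.

(ii) \emph{If $W_h>0$, some rule $r$ for $h$ has $v(r)\ge W_h+\eta W_h/(2m)$.} Some product in (\ref{rule}) is at least $W_h/m$, and so is each of its factors. Now use $\sigma(u)\le2u$.

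\emph{True and false atoms.} We show by induction that literals true in $I_j$ have value at least $1-j\eta$, and literals false in $I_j$ have value at most $j\eta$. If a rule for $h$ has its body true in $I_j$, then (i) gives $W_h\ge1-(j+1)\eta$. If $Y$ is unfounded for $I_j$, take $h\in Y$ with $W_h$ largest, and suppose $W_h>0$. The rule in (ii) has all its literals above $W_h$, so it has no positive literal in $Y$. It therefore has a literal false in $I_j$, and $W_h<j\eta$.

This completes the induction. In a Horn program the underivable atoms are unfounded for $I_0$, so they have value $0$.

\emph{Undefined atoms.} For an atom or literal of value $v$ put $z=\min(v,1-v)$. One of the $n+1$ intervals $(a,a+\eta]$, with $a=2n\eta,(2n+1)\eta,\dots,3n\eta$, contains no value of $z$. Fix this $a$, and note that $a+\eta\le(5nm)^{-2\lambda}\le1/25$.

Call an atom or literal \emph{high} if its value is at least $1-a$, and \emph{low} if its value is at most $a$. Call it \emph{wrong} if it is high but not true, or low but not false, in the well-founded model. It suffices to prove that no atom is wrong.

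Let $h$ be wrong and high. By (ii), some rule for $h$ has only high literals, all with $z\le z_h-\eta/(4m)$. One of them is not true, since $h$ is not. So there is a wrong atom $g$ with
\begin{equation}\label{down}
z_g\le z_h-\eta/(4m).
\end{equation}

Let $h$ be wrong and low. By (i), every rule for $h$ has a literal of value at most $W_h+\eta/(5nm)\le a+\eta$. By the choice of $a$ this literal is low. Choose one such \emph{witness} in each rule, and do the same for every wrong low atom. Let $Y$ consist of $h$ and the atoms reached from it by repeatedly following wrong positive witnesses.

Suppose that no rule with head in $Y$ had a wrong negative witness. Then each witness would be false or a positive literal in $Y$. So $Y$ would be unfounded for the well-founded model and $h$ would be false, which it is not. Hence a chain of at most $n$ witnesses leads from $h$ to a wrong negative literal. Its atom $g$ is wrong and high, and
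\begin{equation}\label{up}
z_g\le z_h+\eta/(5m).
\end{equation}

If any atom is wrong, there is thus a wrong high atom. Take one with $z$ smallest. Applying (\ref{down}), followed if necessary by (\ref{up}), gives a wrong high atom with smaller $z$. This is a contradiction.

\emph{Time.} On the unit cube $\|R\|_2\le m\sqrt n$. At the stated times (\ref{rate}) is therefore at most $n\eta/2$.
\end{proof}

To translate in the opposite direction, a general notion of network is needed. Fix the relations of the database and an integer $k$ at least as large as their arities. A \emph{network of order $k$} for $N$ constants has a list of functors $f$, output or hidden, of arity at most $k$. Each has synapses $W_{f,\bar a}$ indexed by tuples of constants.

For a tuple $\bar z$, let $D[\bar z]$ record the facts and equalities among its entries. Let $W[\bar z]$ list the numbers $W_{f,\bar z\circ\iota}$, where $f$ runs over the functors and $\iota$ over the maps from the argument places of $f$ to the positions of $\bar z$. The potential is
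\begin{equation}\label{net}
V_D(W)=\sum_{\bar a\in D^k}\phi\Big(\sum_{\bar c\in D^k}\psi\big(W[\bar a\bar c];D[\bar a\bar c]\big);\ D[\bar a]\Big).
\end{equation}
Here $\psi$ is vector valued, $\phi$ is scalar, and both have locally Lipschitz first derivatives. They and the list of functors may depend on $N$, but not otherwise on $D$. Superfluous variables only multiply sums by powers of $N$, which can be divided out. So $V_1$ has this form, and so does the potential of Theorem 1 for a fixed program whose rules mention no constants.

A family of networks of fixed order, one for each $N$, is \emph{efficient} if two conditions hold.
\begin{itemize}
\item The numbers of functors and of components of $\psi$ are polynomial in $N$.
\item On cubes of radius $\rho$, the functions $\phi,\psi$ and their first derivatives have bounds and Lipschitz constants polynomial in $N$ and $\rho$. One algorithm evaluates them at rational points to accuracy $\epsilon$, in time polynomial in $N$, $\rho$, $1/\epsilon$ and the input length.
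\end{itemize}
The family \emph{answers} a query $Q$ if there are an output functor $f$ and an integer polynomial $q=q(N)$ with the following property. Every solution of $\dot W=-\nabla V_D+\xi$ with $W(0)=0$ and $\|\xi\|_\infty\le1/q$ has $\|W\|_\infty\le q$ up to time $q$. At that time $W_{f,\bar a}\ge2/3$ if $\bar a\in Q(D)$, and $W_{f,\bar a}\le1/3$ otherwise.

\emph{Fixed-point logic with counting} (FPC) extends first-order logic by inflationary fixed points, variables for the numbers $0,\dots,N$, and counting. Two standard facts are used \cite{Otto,AD}.

(F1) For each FPC query there are a $k$ and an algorithm, polynomial in $N$, that writes an acyclic list of definitions of relations of arity at most $k$. The last relation equals the query on all databases with $N$ constants. Each definition is a conjunction or disjunction of two literals, or says that at least $j$ values of a variable satisfy a literal, with $1\le j\le N$. The list is obtained by unrolling the fixed points and enumerating the number variables.

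(F2) Every polynomial-time computation on relations over the numbers is definable in FPC, also with constants as parameters. This is the Immerman--Vardi theorem.

\begin{theorem}
A query is answered by an efficient family of networks if and only if it is definable in FPC. The potential can then be chosen of the form (\ref{V}), so that it has one critical point and obeys (\ref{rate}) from every initial state.
\end{theorem}

\begin{proof}
Take the list in (F1), with one functor per definition and $n$ synapses in all. Each ground definition says that at least $j$ of certain literals hold. Use (\ref{V}) with
\[
F_h(u_1,u_2,\dots)=\sigma\Big(\sum_iu_i-j+1\Big),\qquad\eta=\frac1{10n}.
\]
This family has the form (\ref{net}) and is efficient.

At $W^*$, let $v$ be the $j$-th largest value among the literals of $h$. If $W_h>0$, then at least $j$ of the $u_i$ are positive, so $W_h<v$. If $W_h\le v-\eta$, then at least $j$ of them equal $1$, so $W_h=1$, which is impossible. Hence $|W_h-v|\le\eta$.

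The $j$-th largest coordinate is a $1$-Lipschitz function for the maximum norm. By induction along the list, every synapse is within $n\eta=1/10$ of its truth value. Since $\|R(0)\|_2\le\sqrt n$, the bound (\ref{rate}) shows that the query is answered for a sufficiently large polynomial $q$.

Conversely, let an efficient family answer $Q$. Let $L\ge1$ be an integer polynomial bounding $\nabla V_D$ and its Lipschitz constant, in the maximum norm, on the cube of radius $q+1$. Put $\theta=1/(2qL(L+1))$. Starting from $0$, iterate $W\leftarrow W-\theta g$, where $g$ is within $1/(2q)$ of $\nabla V_D(W)$.

A step that starts in the cube of radius $q$ stays in the larger cube. Along its linear interpolation,
\[
\|\dot W+\nabla V_D(W)\|_\infty\le\frac1{2q}+L\theta(L+1)=\frac1q .
\]
By induction the interpolated path is an admissible noisy solution. It stays in the cube of radius $q$ and gives the right answer after $q/\theta$ steps.

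By the chain rule, $g$ is obtained from evaluations of $\psi$, $\nabla\phi$ and $\nabla\psi$, from products, and from sums over tuples of constants. It suffices to round every evaluation and product to a common grid of inverse polynomial mesh. All quantities are then polynomially bounded integer multiples of a fixed unit, and can be written as tuples of number variables.

Each evaluation at $\bar z$ acts on a list indexed by numbers, so it is definable by (F2) with parameter $\bar z$. Each sum is a difference of two counts of tuples. The polynomially many steps form one inflationary fixed point with a time index. Thus $Q$ is definable in FPC.
\end{proof}

This settles the question of case analysis for efficient networks. Solvability of three-variable linear equations over $\F$ is not definable in FPC \cite{ABD}, and each such equation is a conjunction of four clauses. More generally, a constraint satisfaction problem with a finite template is definable in FPC exactly when its unsatisfiable instances are defined by a Datalog program \cite{ABD,BK}.

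\begin{corollary}
No efficient family decides the consistency of a set of three-literal clauses, given as a database with one ternary relation per sign pattern. A constraint satisfaction problem with a finite template is answered by an efficient family exactly when a function-free Horn program recognizes its unsatisfiable instances.
\end{corollary}

It is natural to ask whether the non-convex terms in (\ref{V}) can be avoided. Call a network \emph{convex} if, whatever the local facts, $\phi$ is convex and each component $\psi_i$ is of one of two fixed kinds:
\begin{itemize}
\item $\psi_i$ is affine in the synapses;
\item $\psi_i$ is convex in the synapses, and $\phi$ is nondecreasing in its $i$-th argument.
\end{itemize}
These are the usual composition rules for convex energies. They cover sums of arbitrary smooth convex local terms, and convex penalties on aggregated fields.

Call a set of states \emph{$B$-bounded}, with $B\ge1$, if $B$ bounds the length of $W[\bar a\bar c]$ and the number of components of $\psi$, and also the absolute values, at those states, of the synapses, of the $\psi_i$, and of the first derivatives of $\phi$ and $\psi$. Some such scale must enter a lower bound, because multiplying $V_D$ by a constant rescales time.

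\begin{theorem}
There is an infinite family of databases for the program (\ref{path}), each with constants $c,c'$ such that $P(c)$ is derivable and $P(c')$ is not, with the following property. For every $k\ge3$ there is $\gamma_k>0$ such that, for all large $N$, every convex network of order $k$ and every unary functor $f$ satisfy
\begin{equation}\label{lower}
\big(W_{f,c}(T)-W_{f,c'}(T)\big)^2\le2^{-\gamma_k\sqrt{N/\log N}}\;B^5\,T ,
\end{equation}
whenever the solution of $\dot W=-\nabla V_D$, $W(0)=0$, is $B$-bounded up to time $T$. The same bound, with $1/\kappa$ in place of $T$, holds at a $B$-bounded minimizer of $V_D+\frac\kappa2\|W\|_2^2$, for any $\kappa>0$.

In particular, no efficient family of convex networks answers the query $P$.
\end{theorem}

The databases encode linear circuits over $\F$. A circuit has a set $A$ of wires. Each wire $v$ is a source, or a gate with two distinct earlier inputs $v',v''$. Regard wires as unit vectors of $\F^A$. Put $e_v=v$ for a source and $e_v=v+v'+v''$ for a gate.

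The following lemma is proved in the Appendix. It gives consistent local weights to the ways of flipping wires. Flipping one output has enormous weight, while breaking any given equation $e_v$ has weight one.

\begin{lemma}
For every integer $\omega\ge2$ there is a circuit with $\omega<|A|=O(\omega^2\log\omega)$ and a wire $o$ with the following property. For every $K\ge3$ there are real numbers $\mu_U(x)$, for $U\subseteq A$ with $|U|\le K$ and $x\in\F^U$, such that:
\begin{enumerate}
\item[(a)] $\mu_U(x)\ge0$ for $x\ne0$;
\item[(b)] for $U'\subseteq U$, the sum of $\mu_U$ over the extensions of $x'\in\F^{U'}$ is $\mu_{U'}(x')$;
\item[(c)] $\sum_{x:\,e_v\cdot x=1}\mu_U(x)=1$ whenever $e_v$ is supported in $U$;
\item[(d)] $\mu_{\{o\}}(1)\ge2^{(\omega/K-1)/2^K}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem 3]
Take the circuit of Lemma 2 and $K=2k$. The constants are the pairs $(v,i)\in A\times\F$, so $N=2|A|$. The facts are $S((v,0))$ for each source, and $G((v',i),(v'',j),(v,i+j))$ for each gate and all $i,j\in\F$. The derivable atoms are exactly the $P((v,0))$. Put $c=(o,0)$ and $c'=(o,1)$.

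\emph{A quadratic form.} For a tuple $\bar z$ of length at most $K$, let $U(\bar z)$ be its set of wires. For $x\in\F^{U(\bar z)}$, let $\bar z^x$ result from replacing each entry $(v,i)$ by $(v,i+x_v)$. For functions $g,h$ on tuples of a given length define
\[
\langle g,h\rangle=\sum_{\bar z}\sum_x\mu_{U(\bar z)}(x)\,\big(g(\bar z^x)-g(\bar z)\big)\big(h(\bar z^x)-h(\bar z)\big).
\]
For vector-valued functions, sum over the components. The terms with $x=0$ vanish, and the others have nonnegative weights by (a).

The substitution $\bar z\mapsto\bar z^x$ shows that $\langle g,h\rangle=2\sum_{\bar z}h(\bar z)\Lambda g(\bar z)$, where
\[
\Lambda g(\bar z)=\sum_x\mu_{U(\bar z)}(x)\big(g(\bar z)-g(\bar z^x)\big).
\]
Let $\iota$ select positions, and write $\iota^*g(\bar z)=g(\bar z\circ\iota)$ and $\iota_*h(\bar a)=\sum_{\bar z\circ\iota=\bar a}h(\bar z)$. Property (b) gives $\Lambda\iota^*=\iota^*\Lambda$. Therefore
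\begin{equation}\label{adj}
\langle\iota^*g,h\rangle=\langle g,\iota_*h\rangle .
\end{equation}

Call a flip $x$ \emph{bad} for $\bar z$ if $D[\bar z^x]\ne D[\bar z]$. Flips preserve equalities, so a bad flip has $e_v\cdot x=1$ for some $e_v$ supported in $U(\bar z)$. There are at most $K$ such $e_v$. By (c), the bad flips of any tuple have total weight at most $K$.

\emph{The effect of convexity.} Fix a $B$-bounded state. For $\bar z=\bar a\bar c$ let $w(\bar z)=W[\bar z]$, and abbreviate the value of $\psi$ there by $\psi(\bar z)$. Put
\[
u(\bar a)=\sum_{\bar c}\psi(\bar a\bar c),\qquad p(\bar a)=\nabla\phi(u(\bar a);D[\bar a]),\qquad\Gamma(\bar z)=\sum_ip_i(\bar a)\nabla\psi_i(\bar z).
\]
The chain rule gives $\partial V_D/\partial W_f=\sum_\iota\iota_*\Gamma_{f,\iota}$. By (\ref{adj}),
\[
\sum_f\langle W_f,\partial V_D/\partial W_f\rangle=\langle w,\Gamma\rangle .
\]

Let primes denote values at the flipped tuple. If the flip is not bad, convexity of $\psi_i$ gives
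\[
\nabla\psi_i'\cdot(w'-w)\ \ge\ \psi'_i-\psi_i\ \ge\ \nabla\psi_i\cdot(w'-w).
\]
Either both inequalities are equalities, or $p_i,p_i'\ge0$. In both cases, summing over $i$ gives
\[
(w'-w)\cdot(\Gamma'-\Gamma)\ge(p'-p)\cdot(\psi'-\psi).
\]
For a bad flip the two sides have absolute values at most $4B^5$ and $4B^3$. Sum over tuples and flips, and apply (\ref{adj}) to the selection of $\bar a$ from $\bar a\bar c$. This yields
\[
\langle w,\Gamma\rangle\ge\langle p,u\rangle-8KB^5N^K .
\]

If a flip is not bad for $\bar a$, convexity of $\phi$ gives $(p'-p)\cdot(u'-u)\ge0$. Otherwise this product is at least $-4B^3N^k$. Hence $\langle p,u\rangle\ge-4KB^3N^K$, and
\begin{equation}\label{mono}
\sum_f\langle W_f,\partial V_D/\partial W_f\rangle\ge-12KB^5N^K .
\end{equation}

\emph{Conclusion.} Let $E=\sum_f\langle W_f,W_f\rangle$. Along the flow $E(0)=0$, and (\ref{mono}) gives $E(T)\le24KB^5N^KT$. At the regularized minimizer $\partial V_D/\partial W=-\kappa W$, so $E\le12KB^5N^K/\kappa$.

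On the other hand, $E\ge2\mu_{\{o\}}(1)(W_{f,c}-W_{f,c'})^2$. Now (d) and $\omega=\Omega(\sqrt{N/\log N})$ give (\ref{lower}), since $N^K$ is absorbed for large $N$. An efficient family answering $P$ would have $B$ and $T$ polynomial and a gap of at least $1/3$, which contradicts (\ref{lower}).
\end{proof}

Table 1 collects the resulting correspondence.

\begin{center}
\begin{tabular}{|l|l|}
\hline
{\bf Logical system}&{\bf Network}\\ \hline
Ground atom&One synapse\\ \hline
Rules with a common head&One residual (\ref{rule})\\ \hline
Least or well-founded model&The only critical point\\ \hline
Inference&Polynomial-time relaxation from any state\\ \hline
Fixed-point logic with counting&Exactly the efficient networks\\ \hline
The Horn program (\ref{path})&Beyond all efficient convex networks\\ \hline
Unrestricted case analysis&Beyond all efficient networks\\ \hline
\end{tabular}

\smallskip
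Table 1: The translation table, with costs
\end{center}

As a small example of Theorem 1, take the rules
\[
p\Leftarrow q.\qquad q\Leftarrow p.\qquad r\Leftarrow\neg p.\qquad s\Leftarrow\neg s.
\]
Penalties for violating the first two rules vanish on the whole line $W_p=W_q$, so they accept the circular conclusion $W_p=W_q=1$. In (\ref{rule}) a premise must exceed its conclusion in order to support it, and $W^*_p=W^*_q=0$.

The remaining equations are $W_r=\sigma((1-W_r)/\eta)$ and $W_s=\sigma((1-2W_s)/\eta)$. They give $1-\eta<W^*_r<1$ and $(1-\eta)/2<W_s^*<1/2$. Thus $p$ and $q$ are read as false, $r$ as true, and $s$ as undefined.

\section{Conclusion and remarks}

Gradient descent on synapses can carry out recursive inference with negation, with no initialization and with tolerance to noise. Its exact reach is fixed-point logic with counting. The absence of false minima and convexity are therefore very different requirements. The first costs no expressive power, while the second excludes a two-rule Horn program. Since Theorem 3 also covers regularized minimizers, the obstruction lies in the potential as well as in its dynamics.

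The results have limits. Theorem 1 concerns network dynamics and offers no speed-up over symbolic evaluation. With negation, the degree of the polynomial precision grows with the length of rule bodies. Theorems 2 and 3 concern networks that treat all constants alike, as rules with variables do. They say nothing about networks given a built-in order of the constants, or about those that rely on random symmetry breaking.

Finally, convexity in Theorem 3 means convexity by the stated composition rules. Whether the bound extends to potentials that are convex only through cancellations between non-convex terms is left open.

\section{Appendix}

Here Lemma 2 is proved. Write $|y|$ for the Hamming weight. The vectors $e_v$ form a basis of $\F^A$, because the circuit is acyclic.

\medskip\noindent\emph{The circuit.}
There is a constant $\beta>0$ such that, for every $w$, some bipartite multigraph with $w$ vertices on each side and left degree $7$ has the following property: any $s\le\beta w$ left vertices have at least $5s$ neighbours \cite[Theorem 4.4]{Vadhan}. At least $3s$ of these neighbours receive exactly one of the $7s$ edges. So the adjacency matrix $M$ over $\F$, with columns indexed by the left side, satisfies
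\begin{equation}\label{expand}
|M\Delta|\ge3|\Delta|\qquad\text{whenever }|\Delta|\le\beta w .
\end{equation}
Put
\[
\begin{gathered}
u=6\omega,\qquad r=2u+2,\qquad r'=2r+2,\\
w=\lceil r'/\beta\rceil,\qquad L=\lceil\log_3r'\rceil+1,\qquad H=(u+2)L .
\end{gathered}
\]

The circuit has layers $0,\dots,H$ of $w$ wires each, and layer $0$ consists of sources. For $t\ge1$, the wire $(t,j)$ computes $\sum_iM_{ij}\,(t-1,i)$. This sum has between three and seven terms and is computed by a chain of gates, whose other wires are called intermediate. Thus $\omega<|A|=O(\omega^2\log\omega)$. Let $o=(H,1)$.

\medskip\noindent\emph{Walks are wide.}
A \emph{walk} is a sequence in $\F^A$ from $0$ to $o$ in which each step adds one vector $e_v$. We show that every walk contains a vector of weight greater than $\omega$. The argument is in the spirit of pebbling bounds for stacked graphs \cite{PTC}. Suppose that all weights along some walk are at most $\omega$.

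For a vector $y$ of the walk, let $f_t\in\F^w$ list the coefficients of the $e_{(t,j)}$ in its expansion in the basis $e_v$. A step changes at most one of these coefficients.

Replace each intermediate wire in $y$ by the partial sum of layer wires that it computes. This linear map annihilates $e_v$ for intermediate $v$, and multiplies weights by at most $6$. The part of the image in layer $t$ is
\[
\delta_t=f_t+Mf_{t+1}\qquad(f_{H+1}=0).
\]
Hence $\sum_t|\delta_t|\le u$ at all times.

For a time interval $I$, let $d_t(I)$ be the Hamming diameter of the set of values of $f_t$ on $I$. Two observations are needed.

(A) \emph{If $t\ge1$ and $d_t(I)\ge r$, then $d_{t-1}(I)\ge r'$.} There are two times in $I$ at which the values of $f_t$ are at distance exactly $r$. By (\ref{expand}), the values of $f_{t-1}$ are then at distance at least $3r-2u=r'$.

(B) \emph{If $\Delta\ne0$, then $|M^j\Delta|\ge r'$ for some $0\le j<L$.} Otherwise (\ref{expand}) would give $|M^{L-1}\Delta|\ge3^{L-1}\ge r'$.

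We claim that if $t\ge L$ and $d_t(I)\ge r'$, then $I$ has a subinterval $I'$ with $d_{t-L}(I')\ge r'$ on which $(\delta_{t-L},\dots,\delta_{t-1})$ never vanishes.

Call a time \emph{quiet} if this vector vanishes. At a quiet time $f_{t-j}=M^jf_t$ for $0\le j\le L$. By repeated use of (A), it suffices to find a subinterval $I'$ without quiet times such that $d_{t-j}(I')\ge r$ for some $0\le j<L$. There are three cases.
\begin{itemize}
\item If $I$ has no quiet time, take $I'=I$.
\item Suppose that $f_t$ differs at two consecutive quiet times. By (B), some $f_{t-j}$ differs there in at least $r'$ places. The interval strictly between them has $d_{t-j}\ge r'-2\ge r$.
\item Otherwise $f_t$ has a single value at all quiet times in $I$. At some time in $I$ it is at distance at least $r'/2=r+1$ from that value. The maximal subinterval without quiet times around that time is adjacent to a quiet time, so it has $d_t\ge r$.
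\end{itemize}
This proves the claim.

At the start of the walk all $f_t$ vanish. At the end, $f_H$ is a unit vector and $f_{H-j}=M^jf_H$. By (B) and (A), the whole walk has $d_{H-L}\ge r'$. Apply the claim successively with $t=H-L,H-2L,\dots,L$. This gives $u+1$ nested intervals. At any time in the last one, $\delta$ is nonzero in $u+1$ disjoint groups of layers. This contradicts $\sum_t|\delta_t|\le u$.

\medskip\noindent\emph{Derivation trees are large.}
Fix $K\ge3$. For $0<|y|\le K$, consider binary trees whose leaves are labelled by vectors $e_v$, whose inner nodes are labelled by the sums of their children, and whose root is labelled $y$. All labels must have weight at most $K$. Let $s(y)$ be the least number of leaves of such a tree, and put $s(0)=0$.

Such trees exist, because a gate equals $(e_v+v')+v''$ and $y$ is the sum of its wires. Clearly $s(e_v)=1$. Also
\begin{equation}\label{sub}
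s(y+y')\le s(y)+s(y')
\end{equation}
whenever all three vectors have weight at most $K$.

List the leaves of a tree with $S$ leaves, always visiting the larger subtree first, as in the usual register allocation argument. By induction, every partial sum of the list is a sum of at most $1+\log_2S$ labels. Indeed, while the smaller subtree is visited, only one extra label is held, and that subtree has at most $S/2$ leaves.

A tree for $o$ therefore yields a walk with weights at most $K(1+\log_2S)$. Hence
\begin{equation}\label{size}
s(o)\ge2^{\omega/K-1}.
\end{equation}

\medskip\noindent\emph{The weights.}
The last step raises $s$ to a small power, a device known from the embedding of finite metrics \cite{DM}. Put $\alpha=2^{-K}$ and $d(y)=s(y)^\alpha$. Identify $\F^U$ with the vectors supported in $U$, and define
\[
\mu_U(x)=-2^{1-|U|}\sum_{y\in\F^U}(-1)^{y\cdot x}d(y).
\]

Summing over the extensions of $x'$ kills every $y$ not supported in $U'$, which gives (b). Fourier inversion gives $\sum_x(-1)^{y\cdot x}\mu_U(x)=-2d(y)$. Subtracting this from the case $y=0$ yields
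\[
\sum_{x:\,y\cdot x=1}\mu_U(x)=d(y).
\]
Taking $y=e_v$ gives (c). Taking $y=o$ and using (\ref{size}) gives (d).

For (a), fix $x\ne0$. Choose $y_0\in\F^U$ with $y_0\cdot x=1$ and with $s_0=s(y_0)$ as small as possible. Then
\[
2^{|U|-1}\mu_U(x)=\sum_{y:\,y\cdot x=0}\big(d(y+y_0)-d(y)\big).
\]
The term $y=0$ equals $s_0^\alpha$. In any other term, $s_1=s(y+y_0)$ is at least $s_0\ge1$. By (\ref{sub}) and concavity,
\[
d(y)\le(s_1+s_0)^\alpha\le s_1^\alpha+\alpha s_1^{\alpha-1}s_0\le d(y+y_0)+\alpha s_0^\alpha .
\]
The sum is therefore at least $s_0^\alpha(1-\alpha2^{K-1})>0$. This proves Lemma 2. \hfill$\square$

\end{document}
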